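\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pnc}{\mathbb{P}^{nc}(V)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}

\numberwithin{equation}{section}

\begin{document}

\title[Non-commutative $\mathbb{P}^1$'s via reflection functors]
{Sheaves on non-commutative $\mathbb{P}^1$'s and modules over species via
reflection functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Nyman classified the coherent sheaves on the non-commutative projective
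line of a rank two bimodule, algebraic or not, together with the modules over the
associated species. We prove both classifications by linear algebra, using
reflection functors to extend a module over the species to a graded module over
the non-commutative symmetric algebra. The proof needs no derived categories, Ext
groups or Serre duality, and it also works in characteristic two.
\end{abstract}

\maketitle

Below, $K_0$ and $K_1$ are commutative fields of any characteristic, and $V$ is a
$K_0$--$K_1$-bimodule of dimension two on each side.

\section{Introduction}

Kronecker's classification of pencils $X_0\otimes K^2\to X_1$ over a field $K$
closely resembles the classification of coherent sheaves on $\mathbb{P}^1$. This
is usually explained by a derived equivalence, but there is a more naive reason. A
coherent sheaf is the tail of a finitely generated graded $K[x,y]$-module $M$, and
for large $n$ the Koszul sequence
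\[
0\to M_{n-1}\to M_n\otimes K^2\to M_{n+1}\to 0
\]
is exact. A single pencil $M_n\otimes K^2\to M_{n+1}$ therefore determines the
sheaf.

Both problems make sense with $V$ in place of $K^2$. Pencils become finite
dimensional right modules $X=(X_0\otimes V\to X_1)$ over the species
\[
\Lambda=\begin{pmatrix}K_0&V\\0&K_1\end{pmatrix},
\]
which were studied by Dlab and Ringel \cite{DR76}, \cite{Ringel}. The polynomial
ring becomes Van den Bergh's non-commutative symmetric algebra
$A=\mathbb{S}^{nc}(V)$ \cite{VdB}, and $\mathbb{P}^1$ becomes the category
$\Pnc=\mathsf{Proj}\,A$ in the sense of Artin and Zhang \cite{AZ}. Chan and Nyman
\cite{CN16} treated both problems in characteristic $\neq 2$, without assuming that
$K_0$ and $K_1$ are finite over a central subfield.

Our purpose is to show that the naive argument suffices to prove their two main
theorems \cite[Theorems 1.1 and 1.2]{CN16}. Write $\cA_i$ for the sheaf attached to
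the projective module $e_iA$. The \emph{defect} of a $\Lambda$-module $X$ is
$\dim X_0-\dim X_1$. The module is \emph{regular} if it is a direct sum of
indecomposables of defect zero, and \emph{irregular} otherwise.

\begin{theorem}\label{thm.1}
Each coherent sheaf on $\Pnc$ has the form
$\cA_{i_1}\oplus\dots\oplus\cA_{i_s}\oplus\mathcal{T}$ with $\mathcal{T}$ torsion,
and the torsion free ones are exactly the sums
$\cA_{i_1}\oplus\dots\oplus\cA_{i_s}$. Up to isomorphism, the irregular
indecomposable $\Lambda$-modules are
\[
A_{i0}\otimes V\to A_{i1}\quad(i\le 1)
\qquad\text{and}\qquad
A_{0,i-2}^*\otimes V\to A_{1,i-2}^*\quad(i\ge 2),
\]
with maps induced by multiplication in $A$.
\end{theorem}

The second theorem involves a normal family $g=\{g_n\}$ of elements of $A$,
discovered in \cite{CN16}. We write $\mathsf{fl}\,R$ for the category of right
$R$-modules of finite length. An abelian category is \emph{uniserial} if its objects
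have finite length and each indecomposable has a unique composition series.

\begin{theorem}\label{thm.2}
There are equivalences
\[
\{\text{regular $\Lambda$-modules}\}\simeq
\{\text{torsion coherent sheaves}\}\simeq
\mathsf{fl}\,A[g^{-1}]_{00}\times\sT,
\]
where $\sT$ is uniserial with one simple object. The first factor corresponds to the
torsion sheaves which are $g$-torsion free, and the second to the $g$-torsion
sheaves.
\end{theorem}

Ringel had already classified the irregular modules, and also the regular ones when
$V$ is non-simple \cite[6.6 and 7.4]{Ringel}. The proof in \cite{CN16} passes through
the local cohomology of $A$, its Auslander regularity, a tilting equivalence and two
forms of Serre duality. Later, Chan and Nyman found a shorter route to the splitting
in Theorem~\ref{thm.1}, valid for many more bimodules \cite[Corollary 5.5]{CN19}. It
uses Minamoto's $t$-structure \cite{Minamoto}, Polishchuk's theorem on ample
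sequences \cite{Polishchuk} and homological results from \cite{Nyman}, and it does
not give the product decomposition of Theorem~\ref{thm.2}. Ryder has since extended
the derived equivalence to other species \cite{Ryder2}, and shown that
$A[g^{-1}]_{00}$ is a Dedekind domain when $V$ is simple \cite{Ryder1}. We know of no
proof of Theorem~\ref{thm.2} for simple $V$ other than the original one.

We use none of these results. We extend a $\Lambda$-module to a graded $A$-module by
taking cokernels upwards and kernels downwards in the Koszul sequence. An
indecomposable then becomes a projective module, the dual of a projective left
module, or a module all of whose Koszul sequences are exact. Modules of the last
kind are at once the regular $\Lambda$-modules and the torsion sheaves. They have the
same dimension in every degree, so $g$ acts on them like an operator on a finite
dimensional space. Theorem~\ref{thm.2} then comes down to Fitting's lemma and the
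Jordan form of a nilpotent operator. The only outside facts needed are the
description of morphisms in a quotient category, Ore localization and Morita's
theorem.

The tools are old. The cokernels and kernels are the reflection functors of
Bernstein, Gelfand and Ponomarev \cite{BGP}, adapted to species in \cite{DR76}, and
Proposition~\ref{prop.three} is their basic argument. The link between these functors
and preprojective algebras goes back to \cite{GP} and \cite{DR80}. For tame
hereditary Artin algebras, the comparison of modules with graded modules over the
preprojective algebra, and the noetherian property of the latter, are due to Baer,
Geigle and Lenzing \cite{BGL}, \cite{Lenzing}. What we contribute is the observation
that, applied directly to graded $A$-modules, these tools replace all of the
homological algebra above.

In Section~\ref{sec.A} we define $A$ and construct $g$. Section~\ref{sec.reflect}
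extends $\Lambda$-modules to graded modules and classifies the irregular ones. From
this we deduce in Section~\ref{sec.domain} that $A$ is a right noetherian domain.
Section~\ref{sec.sheaves} treats sheaves and finishes the proofs of both theorems.

\section{The algebra $A$ and its normal elements}\label{sec.A}

In this section, we define $A$ and the family $g$. The family is that of
\cite[Section 4]{CN16}, but we verify its normality without using traces or Galois
involutions.

\subsection{Definitions}
For $n\in\Z$, let $K_n$ be $K_0$ or $K_1$ according to the parity of $n$. Tensor
products are taken over the appropriate $K_n$, and $\dim$ means right dimension. A
bimodule has \emph{rank $r$} if its dimension is $r$ on both sides. Write $W^*$ and
${}^*W$ for the right and left duals of a bimodule $W$. Put $V_0=V$,
$V_{n+1}=V_n^*$ for $n\ge0$, and $V_{n-1}={}^*V_n$ for $n\le 0$. Thus $V_n$ is a
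$K_n$--$K_{n+1}$-bimodule.

\begin{lemma}\label{lem.rank}
Every $V_n$ has rank two.
\end{lemma}

\begin{proof}
A non-simple $V$ is an extension of two rank one bimodules. A rank one bimodule is a
field on which $K_0$ and $K_1$ act through isomorphisms, so its duals have rank one.
Dualizing is exact, so every $V_n$ is an extension of the same kind.

A simple $V$ is one-dimensional over a quotient field $F$ of $K_0\otimes_\Z K_1$, and
$[F:K_0]=[F:K_1]=2$. Either dual of a one-dimensional $F$-space is an $F$-space via
$(f\psi)(v)=\psi(fv)$, and this action restricts to its bimodule structure. It has
dimension two over $K_0$ or $K_1$, hence dimension one over $F$. So every $V_n$ is
one-dimensional over $F$.
\end{proof}

We may now identify $V_{n+1}=V_n^*$ and $V_n\otimes V_{n+1}=\End_{K_{n+1}}(V_n)$ for
all $n$. The identity endomorphism is the element
\[
q_n=x\otimes x^*+y\otimes y^*,
\]
where $x,y$ is any right basis of $V_n$ and $x^*,y^*$ is the dual basis. It commutes
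with $K_n=K_{n+2}$. The algebra $A=\bigoplus_{i\le j}A_{ij}$ is the $\Z$-indexed
algebra generated by $A_{nn}=K_n$ and $A_{n,n+1}=V_n$, subject to the relations
$q_n=0$. We write $e_n$ for the unit of $A_{nn}$.

\begin{proposition}\label{prop.normal}
Let $\delta=2$ if $V$ is simple and $\delta=1$ otherwise. There are rank one
sub-bimodules $L_n\subset A_{n,n+\delta}$ such that
\[
L_nV_{n+\delta}=V_nL_{n+1}\qquad(n\in\Z).
\]
If $\delta=2$, then $L_n\cap xV_{n+1}=0$ for every $x\in V_n$.
\end{proposition}

The next two subsections give the proof. Choose $0\ne g_n\in L_n$. Then
$g_iA_{i+\delta,j+\delta}=A_{ij}g_j$ for all $i,j$, that is, $g=\{g_n\}$ is a
\emph{normal family} of degree $\delta$. So is
$g^r=\{g_ng_{n+\delta}\cdots g_{n+(r-1)\delta}\}$, of degree $r\delta$. Up to non-zero
scalars, which affect nothing below, the construction gives the family used in
\cite{CN16}.

\subsection{Case 1: $V$ simple}
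Identify each $V_n$ with $F$ by choosing a basis vector. Then
$V_n\otimes V_{n+1}=F\otimes_{K_{n+1}}F$ is a commutative ring. For $f\in F$, both
$(f\otimes1)q_n$ and $(1\otimes f)q_n$ are the endomorphism of $V_n$ given by
multiplication by $f$. These elements form an ideal $Fq_n$. Its non-zero elements are
invertible endomorphisms, so none of them is a pure tensor. Counting dimensions over
$K_{n+1}$ gives
\begin{equation}\label{eq.split}
F\otimes_{K_{n+1}} F=Fq_n\oplus(1\otimes F)=Fq_n\oplus(F\otimes1).
\end{equation}
Let $L_n=Fq_n/K_nq_n\subset A_{n,n+2}$. It has rank one, and the remark on pure
tensors shows that $L_n\cap xV_{n+1}=0$.

In the commutative ring $R=V_n\otimes V_{n+1}\otimes V_{n+2}=F\otimes F\otimes F$, put
$q=q_n\otimes1$ and $q'=1\otimes q_{n+1}$. By \eqref{eq.split} for $n+1$ and for $n$
respectively,
\begin{align*}
Fq_n\otimes F&=q\,(1\otimes F\otimes F)=qq'R+q_n\otimes F,\\
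F\otimes Fq_{n+1}&=q'(F\otimes F\otimes 1)=qq'R+F\otimes q_{n+1}.
\end{align*}
The last term of each line vanishes in $A$. Hence $L_nV_{n+2}$ and $V_nL_{n+1}$ both
equal the image of $qq'R$.

\subsection{Case 2: $V$ non-simple}
Take any rank one sub-bimodule $L_0\subset V$. Define rank one sub-bimodules
$L_n\subset V_n$, for all $n\in\Z$, by requiring $L_{n+1}$ to be the annihilator of
$L_n$ in $V_n^*$. Choose a right basis $x,y$ of $V_n$ with $y\in L_n$. Then $x^*$ spans
$L_{n+1}$ and $y^*\notin L_{n+1}$, so $x^*,y^*$ is also a right basis of $V_{n+1}$. Now
$V_nL_{n+1}$ is spanned on the right by $yx^*,xx^*$, and $L_nV_{n+1}$ by $yx^*,yy^*$.
They are equal because $xx^*=-yy^*$ in $A$. This completes the proof of
Proposition~\ref{prop.normal}.

\section{From modules over the species to graded modules}\label{sec.reflect}

In this section, we extend $\Lambda$-modules to graded $A$-modules and determine
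which modules arise. From now on, $A$-modules are graded right modules, and we write
$d_n(M)=\dim M_n$. We call $M$ \emph{locally finite} if every $d_n(M)$ is finite, and
\emph{bounded} if the $d_n(M)$ have a finite upper bound.

\subsection{Exact modules}
Suppose given right $K_n$-spaces $M_n$ and linear maps
$\mu_n:M_n\otimes V_n\to M_{n+1}$. Under the adjunction
$\Hom(M_{n-1}\otimes V_{n-1},M_n)=\Hom(M_{n-1},M_n\otimes V_n)$, giving $\mu_{n-1}$ is
the same as giving
\[
\nu_n:M_{n-1}\to M_n\otimes V_n,\qquad m\mapsto mx\otimes x^*+my\otimes y^*,
\]
where $x,y$ is a right basis of $V_{n-1}$. These data define an $A$-module precisely
when each
\[
E_n(M):\qquad
0\to M_{n-1}\xrightarrow{\ \nu_n\ }M_n\otimes V_n\xrightarrow{\ \mu_n\ }M_{n+1}\to0
\]
is a complex. Its terms have dimensions $d_{n-1}$, $2d_n$, $d_{n+1}$, and
$\ker\nu_n=\{m\in M_{n-1}: mV_{n-1}=0\}$. Injectivity of $\nu_n$ passes to submodules,
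and surjectivity of $\mu_n$ passes to quotients. If $E_n$ is exact on two terms of a
short exact sequence of modules, it is exact on the third, by the long exact homology
sequence.

\begin{definition}
An $A$-module $M$ is \emph{exact} if it is locally finite and every $E_n(M)$ is exact.
We denote the full subcategory of exact modules by $\sE$.
\end{definition}

\begin{lemma}\label{lem.exact}
A locally finite module $M$ is exact if and only if every $\nu_n$ is injective and
every $\mu_n$ is surjective. In that case $d_n(M)$ is a constant $d(M)$. The category
$\sE$ is closed under images, kernels and cokernels, so it is abelian and its objects
have finite length.
\end{lemma}

\begin{proof}
If the $\nu_n$ are injective and the $\mu_n$ surjective, then
$d_{n-1}+d_{n+1}\le2d_n$. A non-negative concave function on $\Z$ is constant. So
equality holds and every $E_n(M)$ is exact. The converse is trivial.

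The image of a morphism in $\sE$ is a submodule of one exact module and a quotient of
another, so it is exact by this criterion. The kernel and cokernel are then exact by
the long exact sequence. Lengths are bounded by $d$.
\end{proof}

\subsection{Extending a slice}
Let $\Lambda_n$ be the species of $V_n$, so $\Lambda_0=\Lambda$. The \emph{slice} of an
$A$-module $M$ at $n$ is the $\Lambda_n$-module
\[
M|_n=(M_n\otimes V_n\xrightarrow{\ \mu_n\ }M_{n+1}).
\]
We say $M$ is \emph{centred at $n$} if $E_j(M)$ is right exact for $j>n$ and left exact
for $j\le n$. Every finite dimensional $\Lambda_n$-module $X$ is the slice of a locally
finite module $\widetilde X$ centred at $n$. To build it, define $\mu_j$ to be the
cokernel of $\nu_j$ for $j=n+1,n+2,\dots$, and $\nu_j$ to be the kernel of $\mu_j$ for
$j=n,n-1,\dots$. Each step is a reflection functor.

\begin{lemma}\label{lem.extend}
If $E_j(M)$ is right exact for $j>n$ and $E_j(N)$ is left exact for $j\le n$, then
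restriction $\Hom_A(M,N)\to\Hom_{\Lambda_n}(M|_n,N|_n)$ is bijective.
\end{lemma}

\begin{proof}
A pair of maps $f_{j-1},f_j$ commutes with $\mu_{j-1}$ if and only if it commutes with
$\nu_j$. For $j>n$, such a pair induces a unique $f_{j+1}$ commuting with $\mu_j$,
because $M_{j+1}$ is the cokernel of $\nu_j$. For $j\le n$, a pair $f_j,f_{j+1}$
commuting with $\mu_j$ induces a unique $f_{j-1}$ commuting with $\nu_j$, because
$N_{j-1}$ is the kernel of $\mu_j$.
\end{proof}

Thus $X\mapsto\widetilde X$ is an equivalence from finite dimensional
$\Lambda_n$-modules to locally finite $A$-modules centred at $n$. In particular, such
an $A$-module is indecomposable if and only if its slice at $n$ is.

The extensions of the simple modules can be read off the presentation of $A$, which
gives exact sequences
\begin{align*}
A_{i,j-1}&\to A_{ij}\otimes V_j\to A_{i,j+1}\to0&&(j\ge i),\\
A_{j+1,i}&\to V_{j-1}\otimes A_{ji}\to A_{j-1,i}\to0&&(j\le i).
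\end{align*}
Here the first maps insert $q_{j-1}$ and the second maps are multiplication. The top
line says that $P_i:=e_iA$ is centred at $i-1$, where its slice is the simple module
$(0,K_i)$. Let $I_i=\bigoplus_jA_{ji}^*$, with the action $(\phi b)(a)=\phi(ba)$. We
identify $(V_{j-1}\otimes A_{ji})^*$ with $A_{ji}^*\otimes V_j$ by
$(\phi\otimes\psi)(v\otimes a)=\phi(\psi(v)a)$. The dual of the bottom line then says
that $E_j(I_i)$ is left exact for $j\le i$. So $I_i$ is centred at $i$, where its slice
is the simple module $(K_i,0)$. Both $P_i$ and $I_i$ are therefore indecomposable.

\subsection{Classification of irregular modules}

\begin{proposition}\label{prop.three}
Let $M$ be a locally finite indecomposable module centred at $n$.
\begin{enumerate}
\item If some $\mu_j$ is not surjective, then $M\cong P_i$ with $i\le n+1$.
\item If some $\nu_j$ is not injective, then $M\cong I_i$ with $i\ge n$.
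\item Otherwise $M$ is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $E_j(M)$ is exact in the middle, which gives (3).

In case (1) we must have $j\le n$, and we take $j$ as large as possible. Then $M$ is
also centred at $j$, so $M|_j$ is indecomposable. A complement $W\neq0$ to the image of
$\mu_j$ gives a direct summand $(0,W)$ of $M|_j$. Hence $M|_j\cong(0,K_{j+1})$ and
$M\cong P_{j+1}$.

In case (2) we must have $j>n$, and we take $j$ as small as possible. Then $M$ is
centred at $j-1$, and $(\ker\nu_j,0)$ is a direct summand of $M|_{j-1}$. Hence
$M|_{j-1}\cong(K_{j-1},0)$ and $M\cong I_{j-1}$.
\end{proof}

\begin{corollary}\label{cor.euler}
Every $E_j(P_i)$ is left exact, every $E_j(I_i)$ is right exact, and
\[
d_j(P_i)=j-i+1\quad(j\ge i-1),\qquad d_j(I_i)=i-j+1\quad(j\le i+1).
\]
\end{corollary}

\begin{proof}
Exactness in the middle makes $j\mapsto d_j(P_i)$ convex. Since $d_{i-1}(P_i)=0$ and
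$d_i(P_i)=1$, the module $P_i$ is non-zero in all large degrees. It is thus not
isomorphic to any $I_k$. So case (2) of Proposition~\ref{prop.three} cannot occur for
$P_i$, nor case (1) for $I_i$, which proves the first two assertions. Consequently
$E_j(P_i)$ is exact for $j\ge i$ and $E_j(I_i)$ is exact for $j\le i$. The dimensions
follow by induction.
\end{proof}

\begin{corollary}\label{cor.species}
The irregular indecomposable $\Lambda$-modules are the $P_i|_0$ with $i\le1$ and the
$I_i|_0$ with $i\ge0$. The functor $M\mapsto M|_0$ is an equivalence from $\sE$ to the
category of regular $\Lambda$-modules.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop.three} and Corollary~\ref{cor.euler}, the locally finite
indecomposables centred at $0$ are the $P_i$ with $i\le1$, the $I_i$ with $i\ge0$, and
the indecomposable exact modules. Their slices at $0$ have defect $-1$, $1$ and $0$
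respectively. Now apply Lemma~\ref{lem.extend}.
\end{proof}

Since $P_i|_0=(A_{i0}\otimes V\to A_{i1})$ and
$I_{i-2}|_0=(A_{0,i-2}^*\otimes V\to A_{1,i-2}^*)$, this proves the second half of
Theorem~\ref{thm.1}.

\section{$A$ is a right noetherian domain}\label{sec.domain}

In this section, we establish the properties of $A$ that underlie the notions of
coherent sheaf and torsion. They all follow from one count of summands.

\begin{proposition}\label{prop.ideal}
Let $N$ be a non-zero submodule of $P_i$. Then for $n\gg0$, the number $d_n(P_i/N)$ is
constant and $E_n(N)$ is exact.
\end{proposition}

\begin{proof}
Let $Y$ be an indecomposable summand of $N|_n$. By Lemma~\ref{lem.extend}, the inclusion
$Y\subset P_i|_n$ extends to a non-zero map $\widetilde Y\to P_i$. Since $P_i$ vanishes
in low degrees, this would be impossible if every $\mu_j$ of $\widetilde Y$ were
surjective. So $\widetilde Y\cong P_k$ with $k\le n+1$, and $\dim Y_{n+1}=\dim Y_n+1$.
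Thus $N|_n$ has exactly $d_{n+1}(N)-d_n(N)$ indecomposable summands.

The maps $\nu_n$ of $N$ are injective, so $N_n\ne0$ for $n\gg0$, and then there is at
least one summand. As $d_{n+1}(P_i)-d_n(P_i)=1$, the sequence $d_n(P_i/N)$ is eventually
non-increasing, hence eventually constant. From then on $N|_n$ is indecomposable and
$N_n\neq0$, so $\mu_n$ is surjective. Since $d_n(N)$ is eventually linear in $n$, it
follows that $E_n(N)$ is exact for $n\gg0$.
\end{proof}

We call a module \emph{torsion} if each homogeneous element $m\in M_i$ has non-zero
annihilator in $P_i$, and \emph{torsion free} if no non-zero homogeneous element does.

\begin{corollary}\label{cor.noeth}
\begin{enumerate}
\item Each $P_i$ is noetherian. If $M$ is finitely generated, then $E_n(M)$ is exact
for $n\gg0$.
\item $A$ is a domain, and any two non-zero submodules of $P_i$ intersect non-trivially.
\item A finitely generated module is torsion if and only if it is bounded.
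\end{enumerate}
\end{corollary}

\begin{proof}
(1) A submodule $N$ of $P_i$ is locally finite, vanishes in low degrees, and has $\mu_n$
surjective for $n\gg0$. So it is finitely generated. For $n\gg0$, the complex $E_n$ is
exact on $P_i$ and on $N$, hence on $P_i/N$. A finitely generated module is an iterated
extension of such quotients.

(2) Non-zero submodules of $P_i$ have bounded codimension. So they are unbounded, and any
two of them meet. If $0\neq a\in A_{ij}$, then $aA$ is unbounded and so cannot be a proper
quotient of $P_j$. Thus $ab\neq0$ whenever $0\neq b\in P_j$.

(3) The module is a finite sum of cyclic modules $mA$, and $mA$ is bounded if and only if
$m$ has non-zero annihilator.
\end{proof}

By (2), $A$ has a right ring of fractions $Q$. A module $M$ is torsion when
$M\otimes_AQ=0$ and torsion free when it embeds in $M\otimes_AQ$, so our terminology agrees
with that of \cite{CN16}.

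\section{Sheaves and regular modules}\label{sec.sheaves}

In this section, we identify the torsion sheaves with the exact modules and then study the
action of $g$ on them.

\subsection{Classification of coherent sheaves}
The category $\Pnc$ is the quotient of the category of $A$-modules by the direct limits of
modules vanishing in large degrees. Let $\pi$ be the quotient functor, so that
$\cA_i=\pi P_i$. The coherent sheaves are the noetherian objects. Since $A$ is right
noetherian, these are the $\pi M$ with $M$ finitely generated. For finitely generated $M$ and
$N$, the definition of a quotient category gives
\begin{equation}\label{eq.hom}
\Hom(\pi M,\pi N)=\varinjlim_n\Hom_A(M_{\ge n},N_{\ge n})
\end{equation}
(see \cite[Chapitre III]{Gabriel}, \cite[Section 2]{AZ}). This applies to exact modules too,
because an exact $M$ has $\pi M=\pi M_{\ge0}$ and $M_{\ge0}$ is generated by $M_0$.

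A coherent sheaf is called torsion, torsion free, $g$-torsion or $g$-torsion free if it is
$\pi M$ for a finitely generated module $M$ with the same property. Here $M$ is
\emph{$g$-torsion} if each element is killed by a power of $g$, and \emph{$g$-torsion free} if
$g$ acts injectively.

\begin{theorem}\label{thm.sheaves}
Every coherent sheaf is isomorphic to $\cA_{i_1}\oplus\dots\oplus\cA_{i_s}\oplus\pi T$ with $T$
exact. It is torsion if and only if $s=0$, and torsion free if and only if $T=0$. Moreover,
$\pi$ is an equivalence from $\sE$ to the category of torsion coherent sheaves.
\end{theorem}

\begin{proof}
Let $M$ be finitely generated. Choose $n$ with $E_j(M)$ exact for all $j>n$, and put $X=M|_n$.
By construction $\widetilde X_{\ge n}\cong M_{\ge n}$, and every $\nu_j$ of $\widetilde X$ is
injective. So no $I_i$ is a summand of $\widetilde X$, and Proposition~\ref{prop.three} gives
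\[
\widetilde X\cong P_{i_1}\oplus\dots\oplus P_{i_s}\oplus T
\]
with $T$ exact. By Corollary~\ref{cor.noeth}, the $P_i$ are torsion free and $T_{\ge n}$ is
torsion. By \eqref{eq.hom}, finitely generated modules with isomorphic sheaves have isomorphic
tails. The first two assertions follow.

Now let $M$ and $N$ be exact, and consider the restriction maps
\[
\Hom_A(M,N)\to\Hom_A(M_{\ge n},N_{\ge n})\to\Hom_{\Lambda_n}(M|_n,N|_n).
\]
The composite is bijective by Lemma~\ref{lem.extend}. The second map is injective because $M_n$
generates $M_{\ge n}$. So the first is bijective, and $\pi$ is fully faithful on $\sE$ by
\eqref{eq.hom}.
\end{proof}

This completes the proof of Theorem~\ref{thm.1}. With Corollary~\ref{cor.species}, it also gives
the first equivalence of Theorem~\ref{thm.2}.

\begin{remark}
The last argument, with $P_j$ in place of $M$ and $n\ge j$, shows that
$\Hom(\cA_j,\pi N)=N_j$ for exact $N$. So our equivalence from torsion sheaves to regular modules
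is $\Hom(\cA_0\oplus\cA_1,-)$, the same functor as in \cite{CN16}.
\end{remark}

\subsection{The Fitting decomposition}
Let $M$ be an $A$-module. By normality, multiplication by $g^r$ gives maps
$M_n\to M_{n+r\delta}$ which are semilinear with respect to field isomorphisms. Their images and
kernels form submodules, denoted $Mg^r$ and $\ker g^r$.

\begin{lemma}\label{lem.g}
If $M$ is exact, then so are $Mg^r$ and $\ker g^r$, and $d(Mg^r)+d(\ker g^r)=d(M)$.
\end{lemma}

\begin{proof}
We use the criterion of Lemma~\ref{lem.exact}. For the submodule $Mg^r$ the maps $\nu$ are
injective. The maps $\mu$ are surjective because
$M_ng^rV_{n+r\delta}=M_nV_ng^r=M_{n+1}g^r$. For the quotient $M/\ker g^r$ the maps $\mu$ are
surjective. The maps $\nu$ are injective because, for $m\in M_n$, the equation $mV_ng^r=0$ gives
$mg^rV_{n+r\delta}=0$ and hence $mg^r=0$. So both modules are exact, and therefore $\ker g^r$ is
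exact. The formula is rank--nullity.
\end{proof}

Let $\sT$ be the full subcategory of $\sE$ consisting of modules killed by a power of $g$. Let
$\sF$ be the full subcategory of exact modules on which $g$ is injective or, equivalently,
bijective.

\begin{proposition}\label{prop.fitting}
We have $\sE\simeq\sF\times\sT$. Under $\pi$, the category $\sF$ corresponds to the $g$-torsion
free torsion sheaves, and $\sT$ to the $g$-torsion sheaves.
\end{proposition}

\begin{proof}
Given an exact $M$, choose $r$ with $Mg^r=Mg^{r+1}$. Then $g$ is surjective on $Mg^r$, hence
bijective, and so $Mg^r\cap\ker g^r=0$. By Lemma~\ref{lem.g}, $M=Mg^r\oplus\ker g^r$, with
summands in $\sF$ and $\sT$. There are no non-zero maps between $\sF$ and $\sT$ in either
direction, since on the image $g$ would be nilpotent and also injective or surjective.

The last assertion holds because isomorphic sheaves have isomorphic tails, and a non-zero summand
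of $M$ is non-zero in every degree.
\end{proof}

\begin{lemma}\label{lem.points}
The category $\sF$ is non-zero. If $\delta=2$, it contains every exact module $M$ with $d(M)=1$.
\end{lemma}

\begin{proof}
Let $d(M)=1$ and $0\ne m\in M_0$. Then $mA=M_{\ge0}$, and $mx=0$ for some $0\neq x\in V$. As
$xA\cong P_1$ has codimension one in $P_0$ in each degree $\ge0$, it is the whole annihilator of
$m$. Now $M$ is simple in $\sE$, so either $M\in\sF$ or $Mg=0$. The latter forces $g_0\in xA$. By
Proposition~\ref{prop.normal} this is impossible if $\delta=2$. It is also impossible if
$\delta=1$ and $x\notin L_0$.

Finally, every non-zero $x\in V$ arises in this way. Indeed, the $\Lambda$-module
$K_0\otimes V\to V/xK_1$ is indecomposable of defect zero, so it is the slice of an exact module.
\end{proof}

\subsection{Classification of $g$-torsion sheaves}
In this subsection, subobjects, socles, radicals and lengths are taken in the abelian category
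$\sT$.

\begin{lemma}\label{lem.B}
There is a simple object $B$ of $\sT$ such that every exact module killed by $g$ is a direct sum of
copies of $B$.
\end{lemma}

\begin{proof}
The module $P_0/g_0A$ is killed by $g$ and has dimension $\delta$ in large degrees. By
Theorem~\ref{thm.sheaves}, it has the same tail as an exact module $B$. Then $Bg=0$ and
$d(B)=\delta$. If $\delta=1$ then $B$ is clearly simple, and if $\delta=2$ it is simple by
Lemma~\ref{lem.points}.

Suppose $M$ is exact and $Mg=0$. Since $M_0$ generates $M_{\ge0}$, this tail is a quotient of
$(P_0/g_0A)^{d(M)}$. By Theorem~\ref{thm.sheaves}, we obtain a map $B^{d(M)}\to M$ which is
surjective in large degrees. Its cokernel is exact, hence zero, and the lemma follows.
\end{proof}

A simple object $S$ of $\sT$ has $Sg\neq S$, so $Sg=0$ and $S\cong B$. Hence any $M\in\sT$ has
length $d(M)/\delta$, socle $\ker g$ and radical $Mg$. By Lemma~\ref{lem.g}, \emph{the socle of $M$
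has the same length as $M/Mg$}. This is all that the usual proof of the Jordan form requires.

\begin{proposition}\label{prop.uniserial}
The category $\sT$ is uniserial.
\end{proposition}

\begin{proof}
Let $M$ be indecomposable, and let $r$ be minimal with $Mg^r=0$. Choose a subobject $U$ minimal
subject to $Ug^{r-1}\ne0$. Every proper subobject of $U$ lies in the proper subobject
$U\cap\ker g^{r-1}$. So $U/Ug$ is simple, and therefore $U$ has simple socle. The chain
$U\supsetneq Ug\supsetneq\dots\supsetneq Ug^r=0$ shows that $U$ has length at least $r$.

Choose a subobject $N\subset M$ maximal subject to $N\cap U=0$. Then $U$ embeds in $M/N$ and meets
every non-zero subobject of it, so $M/N$ also has simple socle. By Lemma~\ref{lem.g}, applying $g$
to a subobject of $M/N$ lowers its length by at most one. Thus $M/N$ has length at most $r$.

It follows that $U\to M/N$ is an isomorphism, so $M=U\oplus N$. Hence $M=U$ has length $r$. Its
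radical series $M\supset Mg\supset\dots\supset Mg^r=0$ then has simple factors, so it is the only
composition series of $M$.
\end{proof}

\subsection{Classification of $g$-torsion free sheaves}
Since $A$ is a domain and $g$ is normal, the powers of $g$ form an Ore set of non-zero-divisors.
The localization $C=A[g^{-1}]$ contains $A$, and each element of $C_{ij}$ has the form $ag^{-r}$
with $a\in A_{i,j+r\delta}$. Graded $C$-modules are the same as $A$-modules on which $g$ is
bijective.

\begin{proposition}\label{prop.F}
The functor $M\mapsto M_0$ is an equivalence $\sF\simeq\mathsf{fl}\,C_{00}$.
\end{proposition}

\begin{proof}
Each $g_n$ is a sum of products of elements of degree one. So on any $C$-module, every $\nu_n$ is
injective and every $\mu_n$ is surjective. By Lemma~\ref{lem.exact}, $\sF$ is exactly the category
of locally finite $C$-modules.

If a $C$-module $M$ has $M_0=0$, then $M_{k\delta}=0$ for all $k\in\Z$, and surjectivity of the
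$\mu_n$ gives $M=0$. So $e_0C$ is a finitely generated projective generator. By Morita's theorem,
$M\mapsto\Hom_C(e_0C,M)=M_0$ is an equivalence from graded $C$-modules to $C_{00}$-modules.

It remains to show that a $C$-module has finite length if and only if it is locally finite. If $M$
is locally finite, then $M_0$ is finite dimensional over $K_0\subset C_{00}$, so it has finite
length. For the converse, it is enough to treat a simple module $S=e_0C/J$.

Suppose $J=0$. By Lemma~\ref{lem.points}, there is a non-zero map from $S=e_0C$ to an object of
$\sF$. It is injective, so $S$ is locally finite.

Suppose $J\neq0$. Clearing denominators gives $J\cap P_0\ne0$. By Proposition~\ref{prop.ideal}, the
image $S'$ of $P_0$ in $S$ is bounded, say by $c$. Each $S_n$ is the increasing union of the
subspaces $S'_{n+r\delta}\,g^{-r}$, so $d_n(S)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.2}]
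By Corollary~\ref{cor.species} and Theorem~\ref{thm.sheaves}, the regular $\Lambda$-modules and the
torsion coherent sheaves both form categories equivalent to $\sE$. Proposition~\ref{prop.fitting}
splits $\sE$ as $\sF\times\sT$ and identifies the sheaves in each factor. Proposition~\ref{prop.F}
gives $\sF\simeq\mathsf{fl}\,A[g^{-1}]_{00}$. By Lemma~\ref{lem.B} and
Proposition~\ref{prop.uniserial}, $\sT$ is uniserial with one simple object.
\end{proof}

\end{document}
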